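\documentclass[a4paper,12pt]{article}

\usepackage[left=2cm,right=2cm,top=2cm,bottom=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,cite,hyperref}

\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\vv}{\varphi}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\Res}{Res}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{ip}[thm]{Inverse Problem}

\allowdisplaybreaks

\begin{document}

\begin{center}
{\Large\bf Sharp uniform stability of the non-self-adjoint \\[0.2cm] inverse Sturm-Liouville problem}
\end{center}
\begin{center}
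Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

{\bf Abstract.} We study the reconstruction of a complex potential and of two boundary coefficients from eigenvalues and weight numbers. On a ball of spectral data, the inverse mapping is known to be Lipschitz continuous, with an unspecified constant, provided that the inverse operator of the main equation is bounded by a number $K$. We prove that the best Lipschitz constant has the exact order $K^{5/2}$. We also obtain stability on the whole ball, with no bound on the inverse operator. In this case, a Lipschitz estimate holds in $L_2$ outside a bounded number of arbitrarily short intervals, and in $L_\ga$ on the entire interval for some $\ga>0$. Both results rest on a new property of the main equation: for arbitrary complex data in a ball, the number of points at which it is not uniquely solvable is bounded in terms of the radius alone. Multiple eigenvalues are covered as well.

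\vspace{1cm}

\section{Introduction} \label{sec:intr}

The object of this paper is the boundary value problem $L = L(q,h,H)$ of the form
\begin{gather} \label{eqv}
-y'' + q(x) y = \la y, \quad x \in (0,\pi), \\ \label{bc}
y'(0) - h y(0) = 0, \quad y'(\pi) + H y(\pi) = 0,
\end{gather}
with a complex-valued $q \in L_2(0,\pi)$ and $h, H \in \mathbb C$. We ask how fast the stability of recovering $(q,h,H)$ deteriorates as the spectral data approach the boundary of the solvability set, and how much stability survives up to that boundary.

The classical theory of this inverse problem goes back to Gelfand and Levitan \cite{GL51} and is presented in the books \cite{Mar11, FY01}. Stability estimates that are uniform on large sets of data came much later. In the self-adjoint case, they are due to Savchuk and Shkalikov \cite{SS10} and to Hryniv \cite{Hryn11}. These authors assume that the eigenvalues are uniformly separated and that the weight numbers stay away from zero. Estimates in $L_p$-norms under a priori bounds on the potential were found by Horv\'ath and Kiss \cite{HK10}.

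The work closest to ours is that of Bondarenko \cite{Bond24}, where complex potentials are treated. There the inverse problem is reduced to a linear main equation with an operator $I + \tilde R(x)$. The central theorem of \cite{Bond24} gives Lipschitz continuity of the inverse mapping on the data that lie in a ball of radius $\Omega$, have zero asymptotic coefficient $\om$, and satisfy
\begin{equation} \label{condK}
\| (I + \tilde R(x))^{-1} \| \le K, \quad x \in [0,\pi].
\end{equation}
The Lipschitz constant $C(\Omega,K)$ is left undetermined. Uniform stability has since been established for matrix operators \cite{Bond25}, for boundary conditions containing polynomials \cite{BC25}, for star graphs \cite{CB26, Kuz26}, and for higher orders \cite{Bond26}. For non-self-adjoint problems, the results known to us assume either a bound of type \eqref{condK} or a bound on the unknown coefficients, and they do not give the order of the Lipschitz constant in $K$.

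We strengthen the theorem of \cite{Bond24} in two directions. First, we show that one can take $C(\Omega,K) = C(\Omega) K^{5/2}$, for any $\om$, and that the exponent $5/2$ cannot be lowered. Second, we prove Lipschitz estimates in which \eqref{condK} is dropped altogether. They are stated in weaker metrics, which is unavoidable: we show that \eqref{condK} is necessary for Lipschitz continuity in $L_2 \times \mathbb C^2$.

We pass from the main equation to the Gelfand-Levitan equation. Direct estimates of the latter yield the factor $K^3$. To go further, one has to know that the set of points $x$ where the equation is close to being singular is small, uniformly over a ball of data. We express the equation through a finite determinant $\tau(x)$, which is not analytic in general. We then write $\tau$ as a Wronskian and prove that it obeys Cartan-type estimates, as if it were a polynomial of bounded degree.

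Several ingredients are classical. These are the commutation formula for $(I+AB)^{-1}$ (see \cite{Deift78}), the Bellman-Krein differentiation of a resolvent with respect to the endpoint, and the determinant formulas of the double commutation method \cite{GT96} together with their Wronskian form \cite{Crum55, Mat92}. We prove the versions that we need. For real data of indefinite sign, finitely many singular points are familiar from the theory of canonical systems in Pontryagin spaces \cite{KW06}. The number of zeros of Wronskians for real disconjugate equations is bounded in \cite{SSS21} by a different method. Our counting of exceptional scales is in the spirit of quantitative stratification \cite{CNV15}. The new step is the uniform quantitative estimate for complex non-smooth data (Theorem~\ref{thm:cover}).

Section~\ref{sec:main} contains the statements. In Section~\ref{sec:GL}, the main equation is compared with the Gelfand-Levitan equation. Section~\ref{sec:det} introduces the determinant $\tau$, and Section~\ref{sec:solv} estimates it. The stability theorems are proved in Section~\ref{sec:stab}, and their sharpness is shown in Section~\ref{sec:sharp}. Section~\ref{sec:mult} extends the results to multiple eigenvalues.

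The following \textbf{notations}, most of which agree with \cite{Bond24}, are in force.
\begin{itemize}
\item $\mathcal S$ is the set of complex sequences $S = \{ \rho_n, \al_n \}_{n \ge 1}$ with $\arg \rho_n \in [-\frac{\pi}{2}, \frac{\pi}{2})$ and
\begin{equation} \label{asympt}
\rho_n = n - 1 + \frac{\om}{\pi n} + \frac{\varkappa_n}{n}, \quad \al_n = \frac{2}{\pi} + \frac{s_n}{n}, \qquad \om \in \mathbb C, \quad \{ \varkappa_n \}, \{ s_n \} \in l_2.
\end{equation}
\item Upper indices $(1)$ and $(2)$ mark objects related to two data sets, and
$$
d(S^{(1)}, S^{(2)}) := \Bigl( |\om^{(1)} - \om^{(2)}|^2 + \sum_{n \ge 1} \bigl( |\varkappa_n^{(1)} - \varkappa_n^{(2)}|^2 + |s_n^{(1)} - s_n^{(2)}|^2 \bigr) \Bigr)^{1/2}.
$$
\item $\tilde S$ is the sequence with $\tilde \rho_n = n-1$, $\tilde \al_1 = 1/\pi$, and $\tilde \al_n = 2/\pi$ for $n \ge 2$. It corresponds to $L(0,0,0)$. We put $\hat \rho_n := \rho_n - \tilde \rho_n$ and $B_\Omega := \{ S \in \mathcal S \colon d(S, \tilde S) \le \Omega \}$.
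\item $m$ is the space of bounded sequences $[b_{ni}]_{n \ge 1,\, i = 0,1}$ with the supremum norm.
\item $\langle u, v \rangle_x := \int_0^x u(t) v(t)\,dt$, without complex conjugation. The superscript $T$ denotes transposition.
\item $C$ and $c$ are positive constants that may change from line to line. Unless stated otherwise, they depend only on the radius ($\Omega$ or $\Lambda$) of the ball under consideration.
\end{itemize}

\section{Main results} \label{sec:main}

Let $\vv(x,\rho)$ solve \eqref{eqv} with $\la = \rho^2$, $\vv(0,\rho) = 1$, $\vv'(0,\rho) = h$. Until Section~\ref{sec:mult}, the eigenvalues $\la_n = \rho_n^2$ of $L$ are assumed to be simple. Put $\al_n := \bigl( \int_0^\pi \vv^2(x,\rho_n)\,dx \bigr)^{-1}$. The spectral data $S = \{ \rho_n, \al_n \}_{n \ge 1}$ belong to $\mathcal S$, with $\om = h + H + \frac12 \int_0^\pi q(x)\,dx$ (see \cite{FY01}).

\begin{ip} \label{ip:main}
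Recover $(q,h,H)$ from $S$.
\end{ip}

For an arbitrary $S \in \mathcal S$, define
\begin{align*}
\tilde \psi_{n0}(t) & := \frac{\cos \rho_n t - \cos \tilde \rho_n t}{\hat \rho_n}, & \tilde \psi_{n1}(t) & := \cos \tilde \rho_n t, \\
\chi_{n0}(t) & := \al_n \hat \rho_n \cos \rho_n t, & \chi_{n1}(t) & := \al_n \cos \rho_n t - \tilde \al_n \cos \tilde \rho_n t,
\end{align*}
where $\tilde \psi_{n0}(t) := -t \sin \tilde \rho_n t$ if $\hat \rho_n = 0$. Multiplying out the matrices in \cite[Section~3]{Bond24}, one sees that the operator $\tilde R(x) \colon m \to m$ of the main equation $(I + \tilde R(x)) \psi(x) = \tilde \psi(x)$ is
$$
(\tilde R(x) b)_{ni} = \sum_{k \ge 1} \sum_{j = 0}^1 \langle \tilde \psi_{ni}, \chi_{kj} \rangle_x \, b_{kj}.
$$
Set
$$
K(S) := \sup_{x \in [0,\pi]} \| (I + \tilde R(x))^{-1} \|_{m \to m},
$$
with $K(S) = \infty$ if the inverse fails to exist for some $x$. Since $\tilde R(0) = 0$, we have $K(S) \ge 1$.

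Let $B_\Omega^*$ consist of those $S \in B_\Omega$ which are the spectral data of some problem $L$, and let
$$
B_{\Omega,K} := \{ S \in B_\Omega^* \colon K(S) \le K \}.
$$
By \cite[Theorem~2.2]{Bond24}, every $S \in B_\Omega$ with $K(S) < \infty$ lies in $B_\Omega^*$. The result to be improved reads as follows.

\begin{prop}[{\cite[Theorem~2.4]{Bond24}}] \label{prop:old}
For $S^{(1)}, S^{(2)} \in B_{\Omega,K}$ with $\om^{(1)} = \om^{(2)} = 0$,
$$
\| q^{(1)} - q^{(2)} \|_{L_2} + |h^{(1)} - h^{(2)}| + |H^{(1)} - H^{(2)}| \le C(\Omega,K)\, d(S^{(1)}, S^{(2)}).
$$
\end{prop}

Our first theorem determines how the constant depends on $K$.

\begin{thm} \label{thm:sharp}
{\rm (i)} Let $S^{(1)}, S^{(2)} \in B_{\Omega,K}$ and $d := d(S^{(1)}, S^{(2)})$. Then
\begin{equation} \label{sharp}
\| q^{(1)} - q^{(2)} \|_{L_2} \le C K^{5/2} d, \qquad |h^{(1)} - h^{(2)}| \le C d, \qquad |H^{(1)} - H^{(2)}| \le C K^2 d,
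\end{equation}
where $C$ depends only on $\Omega$.

{\rm (ii)} There are absolute constants $c, K_0 > 0$ such that, for any $\Omega \ge 1/\pi$ and $K \ge K_0$, the set $B_{\Omega,K}$ contains the data of two different self-adjoint problems with $\om^{(1)} = \om^{(2)} = 0$ and
$$
\| q^{(1)} - q^{(2)} \|_{L_2} \ge c K^{5/2} d, \qquad |H^{(1)} - H^{(2)}| \ge c K^2 d.
$$
\end{thm}

In the $L_p$-scale, $1 < p \le \infty$, the sharp factor is $K^{3 - 1/p}$ (Theorem~\ref{thm:Lp} and Example~\ref{ex:one}).

The next theorem concerns arbitrary sequences in $B_\Omega$. No reality, sign, or separation conditions are imposed.

\begin{thm} \label{thm:solv}
For each $\Omega > 0$, there are integers $\mu = \mu(\Omega)$ and $\nu = \nu(\Omega)$ with the following properties. If $S \in B_\Omega$, then $I + \tilde R(x)$ is invertible for all but at most $\mu$ points $x \in [0,\pi]$. Moreover, for each $r \in (0,1]$, there is a union $E_r(S)$ of at most $\mu$ intervals of length $2r$ such that
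$$
\| (I + \tilde R(x))^{-1} \|_{m \to m} \le C(\Omega)\, r^{-\nu}, \quad x \in [0,\pi] \setminus E_r(S).
$$
\end{thm}

This leads to stability on the whole ball.

\begin{thm} \label{thm:free}
Let $S^{(1)}, S^{(2)} \in B_\Omega^*$ and $d := d(S^{(1)}, S^{(2)})$. Then $|h^{(1)} - h^{(2)}| \le C d$ and, for each $r \in (0,1]$,
\begin{equation} \label{free1}
\| q^{(1)} - q^{(2)} \|_{L_2((0,\pi) \setminus E)} \le C r^{-2\nu-1} d, \qquad E := E_r(S^{(1)}) \cup E_r(S^{(2)}).
\end{equation}
Furthermore, with $\ga := 1/(4\nu+2)$,
\begin{equation} \label{free2}
\Bigl( \int_0^\pi |q^{(1)}(x) - q^{(2)}(x)|^\ga \, dx \Bigr)^{1/\ga} \le C d.
\end{equation}
The constant $C$ depends only on $\Omega$.
\end{thm}

The same estimates hold on all of $B_\Omega$, if $q$ is understood as the possibly singular function defined in \eqref{defq} below. Example~\ref{ex:two} shows that no exponent $\ga > 0$ in \eqref{free2} works for all $\Omega$. We do not claim that our values of $\mu$, $\nu$, and $\ga$ are optimal, and we do not track how $C$ depends on $\Omega$.

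Finally, we bound $K(S)$ by a power of the size of the solution. A bound without a rate is contained in \cite[Section~8]{Bond24}.

\begin{thm} \label{thm:nec}
For $S \in B_\Omega^*$, we have $K(S) \le C(\Omega) (1 + |h| + \| q \|_{L_1})^\nu$. Consequently, the mapping $S \mapsto (q,h,H) \in L_2 \times \mathbb C^2$ is Lipschitz continuous on a subset of $B_\Omega^*$ if and only if $K(S)$ is bounded on this subset.
\end{thm}

\section{Reduction to the Gelfand-Levitan equation} \label{sec:GL}

In this section, we encode the data by one function $f$ on $[0,2\pi]$. We show that the main equation and the Gelfand-Levitan equation generated by $f$ have inverse operators of comparable norms. We also derive a formula for the potential.

For $S \in \mathcal S$, put
\begin{equation} \label{deff}
f_S(t) := \sum_{n \ge 1} (\al_n \cos \rho_n t - \tilde \al_n \cos \tilde \rho_n t).
\end{equation}

\begin{lem} \label{lem:f}
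The series \eqref{deff} converges in $L_2(0,2\pi)$ to a function of $W_2^1[0,2\pi]$. For $S^{(1)}, S^{(2)} \in B_\Omega$,
$$
\| f_{S^{(1)}} - f_{S^{(2)}} \|_{W_2^1} \le C\, d(S^{(1)}, S^{(2)}).
$$
In particular, $\| f_S \|_{W_2^1} \le C$ on $B_\Omega$.
\end{lem}

\begin{proof}
Put $b_{n0} := \al_n - \tilde \al_n$ and $b_{nj} := \al_n \hat \rho_n^{\,j}$ for $j \ge 1$. Expansion in powers of $\hat \rho_n t$ gives
$$
f_S(t) = \sum_{j \ge 0} \frac{t^j}{j!} \sum_{n \ge 1} b_{nj} \cos \bigl( \tilde \rho_n t + \tfrac{\pi j}{2} \bigr).
$$
The rearrangement is legitimate in $L_2$, since $|b_{nj}| \le C^{j+1}/n$. Let $b'_{nj} := b_{nj}$, except that $b'_{n1} := b_{n1} - \frac{2\om}{\pi^2 (n-1)}$ for $n \ge 2$. As $\sum_{k \ge 1} k^{-1} \sin kt = (\pi - t)/2$ on $(0,2\pi)$, the subtracted terms contribute $-\om t (\pi - t)/\pi^2$ to $f_S$.

We have $n \hat \rho_n = \om/\pi + \varkappa_n$ and $n \al_n = 2n/\pi + s_n$. Hence
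$$
\Bigl( \sum_{n \ge 1} n^2 \bigl| b'^{(1)}_{nj} - b'^{(2)}_{nj} \bigr|^2 \Bigr)^{1/2} \le C^{j+1} d(S^{(1)}, S^{(2)}).
$$
For $j = 0, 1$, this follows by substitution. For $j \ge 2$, the $n$-th term $n |b^{(1)}_{nj} - b^{(2)}_{nj}|$ is at most $C^{j+1} d/n$. Parseval's identity and summation over $j$ give the Lipschitz estimate. The other assertions follow by taking $S^{(2)} = \tilde S$.
\end{proof}

Now let $f$ be any complex-valued function with $\| f \|_{W_1^1[0,2\pi]} \le \Lambda$, extended evenly to $[-2\pi,2\pi]$. Define
$$
F(x,t) := \tfrac12 \bigl( f(x+t) + f(x-t) \bigr), \qquad (\cF_x u)(t) := \int_0^x F(t,s) u(s)\,ds, \quad x, t \in [0,\pi].
$$
Let $U$ be the set of $x \in [0,\pi]$ for which $I + \cF_x$ is invertible in $L_2(0,\pi)$. It is relatively open and contains $0$. For $x \in U$, put
\begin{gather} \nonumber
\kappa(x) := 1 + \| (I + \cF_x)^{-1} \|_{L_2 \to L_2}, \qquad G(x,\cdot) := -(I + \cF_x)^{-1} F(x,\cdot), \\ \label{defq}
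a(x) := G(x,x), \qquad q(x) := 2 a'(x).
\end{gather}
The derivative exists by Lemma~\ref{lem:ric} below, and Lemma~\ref{lem:rec} justifies the notation $q$.

Since $F$ is symmetric, $(I + \cF_x)^{-1}$ is symmetric with respect to $\langle \cdot, \cdot \rangle_x$. The identity $(I + \cF_x)^{-1} = I - \cF_x (I + \cF_x)^{-1}$ shows that this operator acts in $C[0,\pi]$ with norm at most $C \kappa(x)$. Therefore
\begin{equation} \label{estG}
|a(x)| \le \max_t |G(x,t)| \le C \kappa(x).
\end{equation}

\begin{lem} \label{lem:equiv}
Let $S \in B_\Omega$ and $f = f_S$. Then $I + \tilde R(x)$ is invertible if and only if $x \in U$. In this case,
$$
c\, \kappa(x) \le 1 + \| (I + \tilde R(x))^{-1} \|_{m \to m} \le C \kappa(x).
$$
\end{lem}

\begin{proof}
Define $\mathcal A_x \colon L_2(0,\pi) \to m$ and $\mathcal B \colon m \to L_2(0,\pi)$ by
$$
(\mathcal A_x u)_{ni} := \langle \tilde \psi_{ni}, u \rangle_x, \qquad \mathcal B b := \sum_{k,j} b_{kj} \chi_{kj}.
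$$
The bound $|\tilde \psi_{ni}| \le C$ gives $\| \mathcal A_x \| \le C$. Next, $|\hat \rho_k| + |\al_k - \tilde \al_k| \le C/k$ and
$$
\chi_{k0} = \al_k \hat \rho_k \cos \tilde \rho_k t + O(k^{-2}), \qquad
\chi_{k1} = (\al_k - \tilde \al_k) \cos \tilde \rho_k t - \al_k \hat \rho_k\, t \sin \tilde \rho_k t + O(k^{-2}).
$$
By orthogonality, $\| \mathcal B \| \le C$. By definition, $\mathcal A_x \mathcal B = \tilde R(x)$. On the other hand,
$$
\sum_{j = 0}^1 \chi_{kj}(t) \tilde \psi_{kj}(s) = \al_k \cos \rho_k t \cos \rho_k s - \tilde \al_k \cos \tilde \rho_k t \cos \tilde \rho_k s.
$$
The sum of these terms over $k$ converges to $F(t,s)$ in $L_2((0,\pi)^2)$, so $\mathcal B \mathcal A_x = \cF_x$. It remains to use the formula
$$
(I + \mathcal B \mathcal A_x)^{-1} = I - \mathcal B (I + \mathcal A_x \mathcal B)^{-1} \mathcal A_x
$$
and the same formula with the two factors interchanged.
\end{proof}

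\begin{lem} \label{lem:ric}
The function $a$ is locally absolutely continuous on $U$, and a.e. on $U$
\begin{equation} \label{ric}
a'(x) = -f'(2x) + a^2(x) - 2 \langle G(x,\cdot), \partial_x F(x,\cdot) \rangle_x.
\end{equation}
\end{lem}

\begin{proof}
Suppose first that $f$ is smooth and even. We have
$$
(I + \cF_y) \bigl( G(y,\cdot) - G(x,\cdot) \bigr) = -\bigl( F(y,\cdot) - F(x,\cdot) \bigr) - (\cF_y - \cF_x) G(x,\cdot).
$$
Dividing by $y - x$ and letting $y \to x$, we obtain, in $C[0,\pi]$,
$$
\partial_x G(x,\cdot) = a(x) G(x,\cdot) - (I + \cF_x)^{-1} \partial_x F(x,\cdot).
$$
Differentiate the equality $a(x) = -F(x,x) - \langle F(x,\cdot), G(x,\cdot) \rangle_x$ and use the symmetry of $(I + \cF_x)^{-1}$. The result is
$$
a' = -f'(2x) + a \bigl( -F(x,x) - \langle F(x,\cdot), G(x,\cdot) \rangle_x \bigr) - 2 \langle G(x,\cdot), \partial_x F(x,\cdot) \rangle_x,
$$
which is \eqref{ric}.

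A general $f$ is a $W_1^1$-limit of smooth even functions. On compact subintervals of $U$, the corresponding kernels $G$ converge uniformly, and the right-hand sides of \eqref{ric} converge in $L_1$. So \eqref{ric} persists in the limit.
\end{proof}

The next lemma is the standard content of the Gelfand-Levitan method \cite{Mar11, FY01}. We include a proof because our data are complex.

\begin{lem} \label{lem:rec}
{\rm (i)} Let $S$ be the spectral data of $L(q,h,H)$, and let $f = f_S$. Then $U = [0,\pi]$ and $a(x) = h + \frac12 \int_0^x q(t)\,dt$. In particular, the potential is given by \eqref{defq}, $h = -f(0)$, and $H = \om - a(\pi)$.

{\rm (ii)} Let $f \in W_1^1[0,2\pi]$ be such that $U = [0,\pi]$. Then, for each $\theta \in \mathbb C$, the function
$$
v(x) := \cos \theta x + \int_0^x G(x,t) \cos \theta t \, dt
$$
satisfies $-v'' + 2a' v = \theta^2 v$, $v(0) = 1$, $v'(0) = a(0)$.
\end{lem}

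\begin{proof}
(i) We use two classical facts. First, $\vv(\cdot,\rho) = (I + \mathcal K) \cos(\rho\,\cdot)$, where $\mathcal K$ is a Volterra operator with a continuous kernel $\mathcal K(x,t)$, $t \le x$, and $\mathcal K(x,x) = h + \frac12 \int_0^x q$ (see \cite[Chapter~1]{Mar11}). Second, the root subspaces of $L$ form a Riesz basis of $L_2(0,\pi)$ (see \cite[Chapter~XIX]{DS71}). The second fact implies
\begin{equation} \label{pars}
\langle u_1, u_2 \rangle_\pi = \sum_{n \ge 1} \al_n \langle u_1, \vv(\cdot,\rho_n) \rangle_\pi \langle u_2, \vv(\cdot,\rho_n) \rangle_\pi, \quad u_1, u_2 \in L_2(0,\pi).
\end{equation}
Put $w_j := (I + \mathcal K^T) u_j$, so that $\langle u_j, \vv(\cdot,\rho) \rangle_\pi = \langle w_j, \cos(\rho\,\cdot) \rangle_\pi$. Subtracting the cosine Parseval identity for $w_1, w_2$ from \eqref{pars}, we get $\langle u_1, u_2 \rangle_\pi = \langle w_1, (I + \cF_\pi) w_2 \rangle_\pi$. Thus
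$$
I + \cF_\pi = (I + \mathcal K)^{-1} (I + \mathcal K^T)^{-1}.
$$
This triangular factorization can be restricted to $L_2(0,x)$, so $I + \cF_x$ is invertible there, and hence in $L_2(0,\pi)$. The kernel of $(I + \mathcal K)(I + \cF_\pi) - I = (I + \mathcal K^T)^{-1} - I$ vanishes for $t < x$. This means that $(I + \cF_x) \mathcal K(x,\cdot) = -F(x,\cdot)$ on $(0,x)$. Hence $G(x,t) = \mathcal K(x,t)$ for $t \le x$.

(ii) Let $f$ be smooth and even. Then $G$ is smooth, $\partial_x^2 F = \partial_t^2 F$, and $\partial_t F = \partial_t G = 0$ at $t = 0$. Apply $\partial_x^2 - \partial_t^2$ to the equation $(I + \cF_x) G(x,\cdot) = -F(x,\cdot)$ and integrate by parts twice. This gives
$$
(I + \cF_x) (\partial_x^2 G - \partial_t^2 G)(x,\cdot) = -2a'(x) F(x,\cdot),
$$
whence $\partial_x^2 G - \partial_t^2 G = 2a' G$. Two more integrations by parts give the equation for $v$. For a general $f$, use the approximation from Lemma~\ref{lem:ric}. The functions $v$ and $a$ converge uniformly, and $a'$ converges in $L_1$.
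\end{proof}

\section{Wronskian representation} \label{sec:det}

Here we show that the singular behaviour of the Gelfand-Levitan equation is governed by one finite determinant, and we identify this determinant with a Wronskian. Throughout this section and the next, $\| f \|_{W_1^1} \le \Lambda$.

Expand $f$ in the functions $\cos \theta_k t$, $\theta_k := (k-1)/2$, which form an orthogonal basis of $L_2(0,2\pi)$. The coefficients satisfy $|c_k| \le C/k$. Write
$$
f(t) = f_0(t) + \sum_{k = 1}^n c_k \cos \theta_k t.
$$
We fix $n = n(\Lambda) \ge 1$ so large that the kernel $F_0$ generated by $f_0$ has norm at most $1/2$ in $L_2((0,\pi)^2)$. Denote the other objects generated by $f_0$ by $\cF_x^0$, $\kappa_0$, $G_0$, $a_0$, $q_0$. Then $\| f_0 \|_{W_1^1} \le C$ and $\kappa_0 \le 3$ on $[0,\pi]$. By \eqref{estG} and \eqref{ric},
\begin{equation} \label{estq0}
\max_x |a_0(x)| + \| q_0 \|_{L_1} \le C.
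\end{equation}

Let $\ell y := -y'' + q_0 y$. Let $v(x,\la)$ and $w(x,\la)$ solve $\ell y = \la y$ with the initial conditions
$$
v(0,\la) = 1, \quad v'(0,\la) = a_0(0), \qquad w(0,\la) = 0, \quad w'(0,\la) = 1.
$$
Put $\sigma_k := \theta_k^2$ and $v_k := v(\cdot,\sigma_k)$. Introduce the column $\mathbf v := [v_k]_{k=1}^n$, the matrix $\mathcal C := \diag(c_k)_{k=1}^n$, and
$$
T(x) := I + \mathcal C \int_0^x \mathbf v(t) \mathbf v^T(t)\,dt, \qquad \tau(x) := \det T(x).
$$

\begin{lem} \label{lem:tau}
We have $U = \{ x \in [0,\pi] \colon \tau(x) \ne 0 \}$. On this set,
\begin{equation} \label{atau}
\kappa(x) \le \frac{C}{|\tau(x)|}, \qquad a(x) = a_0(x) - \frac{\tau'(x)}{\tau(x)}.
\end{equation}
\end{lem}

\begin{proof}
Put $\mathbf e(t) := [\cos \theta_k t]_{k=1}^n$ and $\mathbf u_x := (I + \cF_x^0)^{-1} \mathbf e$. By symmetry and Lemma~\ref{lem:rec}(ii),
$$
\mathbf u_x(x) = \mathbf e(x) + \langle G_0(x,\cdot), \mathbf e \rangle_x = \mathbf v(x).
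$$
Taking difference quotients as in Lemma~\ref{lem:ric}, we find $\partial_x \mathbf u_x = G_0(x,\cdot) \mathbf v(x)$. Consequently $\frac{d}{dx} \langle \mathbf e, \mathbf u_x^T \rangle_x = \mathbf v \mathbf v^T$, and so $T(x) = I + \mathcal C \langle \mathbf e, \mathbf u_x^T \rangle_x$.

Since $\cF_x y = \cF_x^0 y + \mathbf e^T \mathcal C \langle \mathbf e, y \rangle_x$, the equation $(I + \cF_x) y = u$ is equivalent to the system
$$
y = (I + \cF_x^0)^{-1} u - \mathbf u_x^T \xi, \qquad T(x) \xi = \mathcal C \langle \mathbf u_x, u \rangle_x,
$$
in which $\xi = \mathcal C \langle \mathbf e, y \rangle_x$. This proves the description of $U$. As $\| T(x) \| \le C$, Cramer's rule gives the bound for $\kappa$.

In the same way, $G(x,\cdot) = G_0(x,\cdot) - \mathbf u_x^T \xi$ with $T(x) \xi = \mathcal C \mathbf v(x)$. Therefore
$$
a = a_0 - \mathbf v^T T^{-1} \mathcal C \mathbf v = a_0 - \tr (T^{-1} T') = a_0 - \tau'/\tau. \qedhere
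$$
\end{proof}

Define $2n$ functions
$$
\phi_{2k-1} := v(\cdot,\sigma_k), \qquad \phi_{2k} := w(\cdot,\sigma_k) - c_k\, \partial_\la v(\cdot,\sigma_k), \qquad k = 1, \dots, n.
$$
For $\phi = \phi_j$, form a column $[y_i]_{i=0}^{4n-1}$ of quasi-derivatives by
$$
y_{2i} := (-\ell)^i \phi, \qquad y_{2i+1} := y_{2i}', \qquad i = 0, \dots, 2n-1.
$$
No smoothness of $q_0$ is needed here, since $(-\ell)^i \phi$ is a linear combination of $v$, $w$, and $\partial_\la v$. Let $Y(x)$ be the $4n \times 2n$ matrix composed of these columns. Let $\Pi$ be the projection onto the rows $0, \dots, 2n-1$. Let $J$ be the $4n \times 4n$ matrix with ones on the first superdiagonal and zeros elsewhere.

\begin{lem} \label{lem:wr}
We have
\begin{equation} \label{sysY}
Y' = (J + V(x)) Y, \qquad \det \Pi Y(x) = b\, \tau(x),
\end{equation}
where $V(x)$ is strictly lower triangular, $\int_0^\pi \| V(x) \|\,dx \le C$, and $b \ne 0$ depends only on $n$.
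\end{lem}

\begin{proof}
Put $P(\la) := \prod_{k=1}^n (\la - \sigma_k)$. We have $y_{2i+1}' = q_0 y_{2i} + y_{2i+2}$, where $y_{4n} := (-\ell)^{2n} \phi$. Since $P(\ell)^2 \phi_j = 0$ for all $j$, the function $y_{4n}$ is a fixed linear combination of $y_0, y_2, \dots, y_{4n-2}$. Together with \eqref{estq0}, this proves the first relation.

Let $\mathcal L_1, \dots, \mathcal L_n$ be the Lagrange basis polynomials for the nodes $\sigma_k$. In $\Pi Y$, replace the operators $(-\ell)^i$, $0 \le i < n$, by $\mathcal L_i(\ell)$, $1 \le i \le n$. This multiplies the determinant by a non-zero number that depends only on $n$.

Denote by $\mathsf v_k$, $\mathsf w_k$, $\dot{\mathsf v}_k$ the columns $[y, y']^T$ for $y = v, w, \partial_\la v$ at $\la = \sigma_k$. For any polynomial $p$, we have $p(\ell) \partial_\la v = p(\la) \partial_\la v + p'(\la) v$. Hence the $(i,k)$-th $2 \times 2$ block of the new matrix is
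$$
\bigl[\, \delta_{ik} \mathsf v_k, \;\; \delta_{ik} (\mathsf w_k - c_k \dot{\mathsf v}_k) - c_k \mathcal L_i'(\sigma_k) \mathsf v_k \,\bigr].
$$
Multiply the $i$-th block row by $[\mathsf v_i, \mathsf w_i]^{-1}$, which has determinant $1$. The odd columns turn into unit vectors. Expanding along them leaves the $n \times n$ determinant with the entries
$$
\delta_{ik} \bigl( 1 - c_k \det [\mathsf v_k, \dot{\mathsf v}_k] \bigr) - c_k \mathcal L_i'(\sigma_k) \det [\mathsf v_i, \mathsf v_k].
$$
The differential equation gives
$$
\det [\mathsf v_i, \mathsf v_k] = (\sigma_i - \sigma_k) \langle v_i, v_k \rangle_x, \qquad \det [\mathsf v_k, \dot{\mathsf v}_k] = -\langle v_k, v_k \rangle_x.
$$
Moreover, $\mathcal L_i'(\sigma_k) = \frac{P'(\sigma_k)}{(\sigma_k - \sigma_i) P'(\sigma_i)}$ for $i \ne k$. So the entries are equal to
$$
\frac{P'(\sigma_k)}{P'(\sigma_i)} \bigl( \delta_{ik} + c_k \langle v_i, v_k \rangle_x \bigr).
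$$
This matrix is similar to $T^T(x)$, which completes the proof.
\end{proof}

\section{Solvability of the main equation} \label{sec:solv}

In this section, we estimate $\tau$ from below and prove Theorem~\ref{thm:solv}. The first step shows that, seen from any point $x_0$, the function $\tau$ can be abnormally small only at boundedly many scales. The second step is combinatorial. Put $\nu := 4n^2$.

\begin{lem} \label{lem:scales}
There are $r_0 \in (0,1]$ and $c_1, C_1 > 0$, depending only on $\Lambda$, with the following property. For each $x_0 \in [0,\pi]$, there are at most $\nu$ intervals of the form $(\varrho/2, 2\varrho)$ such that
\begin{equation} \label{good}
|\tau(x)| \ge c_1 r^\nu, \qquad r |\tau'(x)| \le C_1 |\tau(x)|
\end{equation}
whenever $x \in [0,\pi]$ and the number $r := |x - x_0| \in (0,r_0]$ lies in none of these intervals.
\end{lem}

\begin{proof}
\textit{Step 1: polynomials.} For a $4n \times 2n$ matrix $X$, put
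$$
[X] := (\det X^* X)^{1/2}, \qquad \mathcal P_X(z) := \det \Pi e^{zJ} X.
$$
By the Cauchy-Binet formula, $[X]$ is the Euclidean norm of the vector of the maximal minors of $X$.

The $i$-th row of $e^{zJ} X$ is the $i$-th derivative of its top row. So $\mathcal P_X$ is the Wronskian of the $2n$ polynomials $\sum_{i=0}^{4n-1} X_{ij} z^i / i!$, and $\deg \mathcal P_X \le \nu$. If $X$ has rank $2n$, these polynomials are linearly independent, and hence $\mathcal P_X \not\equiv 0$. The matrices $\Theta$ with orthonormal columns form a compact set. Therefore, for all of them,
\begin{equation} \label{compact}
\max_{|z| = 1} |\mathcal P_\Theta(z)| \ge c(n) > 0.
\end{equation}

By \eqref{sysY} and Gronwall's inequality, the fundamental matrix of the system for $Y$ and its inverse are bounded by $C$. Since $\tau(0) = 1$, it follows that
\begin{equation} \label{lowY}
[Y(x_0)] \ge c\, [Y(0)] \ge c\, |b|.
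\end{equation}
In particular, $\mathcal P_{Y(x_0)} \not\equiv 0$. Let $z_j$ be the roots of this polynomial. We take $(|z_j|/2, 2|z_j|)$ as the exceptional intervals.

\smallskip

\textit{Step 2: rescaling.} Let $x = x_0 + sr$, where $s = \pm 1$ and $0 < r \le 1$. Put $D := \diag(r^i)_{i=0}^{4n-1}$ and $Z(t) := D\, Y(x_0 + rt)$ for $t$ between $0$ and $s$. Since $JD = rDJ$, we have
$$
Z' = (J + V_r(t)) Z, \qquad V_r(t) := r D V(x_0 + rt) D^{-1}.
$$
The matrix $V$ is strictly lower triangular, so $\| V_r(t) \| \le C r^2 \| V(x_0 + rt) \|$. The integral of $\| V_r \|$ between $0$ and $s$ is thus at most $Cr$. Hence $Z(s) = (e^{sJ} + O(r)) Z(0)$.

Write $Z(0) = \Theta\, \Xi$, where $\Theta$ has orthonormal columns and $\Xi$ is a square matrix. Then $|\det \Xi| = [Z(0)]$, and
\begin{equation} \label{approx}
\det \Pi Z(s) = \bigl( \mathcal P_\Theta(s) + O(r) \bigr) \det \Xi, \qquad [Z(s)] \le C\, [Z(0)].
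\end{equation}
The $O$-terms are uniform and depend only on $\Lambda$.

Put $n_0 := n(2n-1)$. The relation $e^{zJ} D = D e^{rzJ}$ yields
$$
\mathcal P_\Theta(z) \det \Xi = r^{n_0} \mathcal P_{Y(x_0)}(rz).
$$
So the roots of $\mathcal P_\Theta$ are the numbers $\zeta_j = z_j / r$.

\smallskip

\textit{Step 3: non-exceptional scales.} Suppose that $r$ lies in none of the exceptional intervals. Then, for each $j$, either $|\zeta_j| \le 1/2$ or $|\zeta_j| \ge 2$. In both cases, $|s - \zeta_j| \ge \frac13 |z - \zeta_j|$ for $|z| = 1$. By \eqref{compact}, $|\mathcal P_\Theta(s)| \ge 3^{-\nu} c(n)$. If $r \le r_0$ and $r_0 = r_0(\Lambda)$ is small enough, then \eqref{sysY} and \eqref{approx} give
\begin{equation} \label{lowZ}
r^{n_0} |b\, \tau(x)| = |\det \Pi Z(s)| \ge c\, [Z(0)].
\end{equation}
The sum of $2n$ distinct indices from $\{ 0, \dots, 4n-1 \}$ is at most $n_0 + \nu$. Hence $[Z(0)] \ge r^{n_0 + \nu} [Y(x_0)]$. Together with \eqref{lowY} and \eqref{lowZ}, this proves the first inequality in \eqref{good}.

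Now differentiate $\det \Pi Z(t)$ row by row. The term $V_r$ adds to each row a combination of the preceding rows, so it contributes nothing. The term $J$ contributes only the minor of $Z(t)$ with the rows $0, \dots, 2n-2, 2n$. Thus
$$
r^{n_0 + 1} |b\, \tau'(x)| \le [Z(s)] \le C\, [Z(0)].
$$
Comparison with \eqref{lowZ} gives the second inequality in \eqref{good}.
\end{proof}

\begin{thm} \label{thm:cover}
There is an integer $\mu = \mu(\Lambda)$ such that $\tau$ has at most $\mu$ zeros in $[0,\pi]$. For each $r \in (0,1]$, there is a union $E_r$ of at most $\mu$ intervals of length $2r$ such that
\begin{equation} \label{cover}
|\tau(x)| \ge c_1 r^\nu, \quad \kappa(x) \le C r^{-\nu}, \quad |a(x)| \le C r^{-1}, \qquad x \in [0,\pi] \setminus E_r.
\end{equation}
In particular,
\begin{equation} \label{weak}
\operatorname{meas} \{ x \in U \colon |a(x)| > y \} \le C/y, \quad y > 0.
\end{equation}
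\end{thm}

\begin{proof}
Fix $r \in (0,1]$. Call a point $x \in [0,\pi]$ \textit{bad} if at least one of the inequalities \eqref{good} fails for this $r$. If $x$ is bad and $r \le |x - x_0| \le r_0$, then $|x - x_0|$ lies in an exceptional interval of $x_0$. Indeed, otherwise \eqref{good} would hold with $|x - x_0|$ in place of $r$, and hence with $r$ itself.

Let $X_0$ be a set of bad points with mutual distances at least $r$ and with $\diam X_0 \le r_0$. We claim that $\# X_0 \le 8^\nu$. Assume the contrary. Divide the convex hull of $X_0$ into eight equal intervals, keep the points in the most populated one, and repeat. We obtain sets $X_0 \supset X_1 \supset \dots \supset X_\nu$ such that
$$
\# X_\nu \ge 2, \qquad \diam X_{i+1} \le \tfrac18 \diam X_i.
$$
Fix $x_* \in X_\nu$. For $i = 0, \dots, \nu$, choose $x_i \in X_i$ with $|x_i - x_*| \ge \frac12 \diam X_i$. The $\nu + 1$ distances $|x_i - x_*|$ lie in $[r, r_0]$, so each of them belongs to an exceptional interval of $x_*$. However, $|x_i - x_*| \ge 4 |x_{i+1} - x_*|$, so no interval $(\varrho/2, 2\varrho)$ contains two of them. There are at most $\nu$ exceptional intervals, a contradiction.

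Consequently, any set of bad points with mutual distances at least $r$ has at most $\mu := 8^\nu \lceil \pi / r_0 \rceil$ elements. Take a maximal such set, and let $E_r$ be its $r$-neighbourhood. Then $E_r$ contains all the bad points. The estimates \eqref{cover} follow from \eqref{good}, \eqref{atau}, and \eqref{estq0}.

The zeros of $\tau$ are bad for every $r$, and any finite set is $r$-separated for small $r$. So there are at most $\mu$ zeros. Finally, \eqref{weak} follows from \eqref{cover} for large $y$, and it is trivial for bounded $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:solv}]
By Lemma~\ref{lem:f}, $\| f_S \|_{W_1^1} \le \Lambda(\Omega)$ on $B_\Omega$. Apply Theorem~\ref{thm:cover} to $f_S$, denote the resulting sets by $E_r(S)$, and use Lemmas~\ref{lem:tau} and~\ref{lem:equiv}.
\end{proof}

\section{Uniform stability} \label{sec:stab}

We now combine Theorem~\ref{thm:cover} with a pointwise comparison of two potentials. Let $\| f^{(s)} \|_{W_1^1} \le \Lambda$ for $s = 1, 2$, and put $\delta := \| f^{(1)} - f^{(2)} \|_{W_1^1}$.

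\begin{lem} \label{lem:point}
On $U^{(1)} \cap U^{(2)}$, we have $|a^{(1)} - a^{(2)}| \le C \kappa^{(1)} \kappa^{(2)} \delta$. Moreover, a.e. on this set,
\begin{equation} \label{point}
|q^{(1)}(x) - q^{(2)}(x)| \le 2 |(f^{(1)} - f^{(2)})'(2x)| + C \kappa^{(1)}(x) \kappa^{(2)}(x) \bigl( 1 + |a^{(1)}(x)| + |a^{(2)}(x)| \bigr) \delta.
\end{equation}
\end{lem}

\begin{proof}
The definition of $G$ gives
$$
(I + \cF_x^{(1)}) (G^{(1)} - G^{(2)})(x,\cdot) = -(F^{(1)} - F^{(2)})(x,\cdot) - (\cF_x^{(1)} - \cF_x^{(2)}) G^{(2)}(x,\cdot).
$$
Since $|F^{(1)} - F^{(2)}| \le C \delta$, we get from \eqref{estG} that $|(G^{(1)} - G^{(2)})(x,t)| \le C \kappa^{(1)}(x) \kappa^{(2)}(x) \delta$. Setting $t = x$ proves the first assertion.

Next, subtract the two relations \eqref{ric}. For the quadratic term, use the first assertion. For the integral term, use the bound for $G^{(1)} - G^{(2)}$ and \eqref{estG}, together with
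$$
\| \partial_x F^{(1)}(x,\cdot) \|_{L_1} \le C, \qquad \| \partial_x (F^{(1)} - F^{(2)})(x,\cdot) \|_{L_1} \le C \delta. \qedhere
$$
\end{proof}

\begin{thm} \label{thm:Lp}
Let $1 < p \le \infty$. Suppose that $f^{(s)} \in W_p^1[0,2\pi]$, $\| f^{(s)} \|_{W_1^1} \le \Lambda$, $U^{(s)} = [0,\pi]$, and $\kappa^{(s)}(x) \le K$ on $[0,\pi]$ for $s = 1, 2$. Then
$$
\| q^{(1)} - q^{(2)} \|_{L_p} \le C(\Lambda,p)\, K^{3 - 1/p}\, \| f^{(1)} - f^{(2)} \|_{W_p^1}.
$$
\end{thm}

\begin{proof}
By \eqref{estG}, $|a^{(s)}| \le CK$. For $p < \infty$, the estimate \eqref{weak} implies
$$
\| a^{(s)} \|_{L_p}^p \le p \int_0^{CK} y^{p-1}\, \frac{C}{y}\,dy \le C(\Lambda,p) K^{p-1}.
$$
So $\| a^{(s)} \|_{L_p} \le C(\Lambda,p) K^{1 - 1/p}$ for all $1 < p \le \infty$. It remains to take the $L_p$-norm in \eqref{point}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(i)]
Put $f^{(s)} := f_{S^{(s)}}$. By Lemma~\ref{lem:f}, $\| f^{(s)} \|_{W_1^1} \le \Lambda(\Omega)$ and $\| f^{(1)} - f^{(2)} \|_{W_2^1} \le Cd$. By Lemma~\ref{lem:equiv}, $\kappa^{(s)} \le CK$. In view of Lemma~\ref{lem:rec}(i), the estimate for $q$ is Theorem~\ref{thm:Lp} with $p = 2$. The other two estimates follow from the formulas $h = -f(0)$, $H = \om - a(\pi)$ and from Lemma~\ref{lem:point}.
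\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
The estimate for $h$ was obtained above without using $K$. Put
$$
u(x) := \max \bigl\{ 0, \; |q^{(1)}(x) - q^{(2)}(x)| - 2 |(f^{(1)} - f^{(2)})'(2x)| \bigr\}.
$$
By \eqref{cover} and \eqref{point}, we have $u \le C r^{-2\nu-1} d$ a.e. outside $E_r(S^{(1)}) \cup E_r(S^{(2)})$. Together with Lemma~\ref{lem:f}, this proves \eqref{free1}.

The excluded set has measure at most $4 \mu r$. Take $r = 2^{-j}$, $j \ge 0$, and note that $(2\nu+1) \ga = 1/2$. Then
$$
\int_0^\pi u^\ga\,dx \le \pi (Cd)^\ga + \sum_{j \ge 0} 4 \mu\, 2^{-j} \cdot 2^{(j+1)/2} (Cd)^\ga \le C d^\ga.
$$
Since $\| (f^{(1)} - f^{(2)})' \|_{L_2} \le Cd$, we arrive at \eqref{free2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nec}]
Put $Q := |h| + \| q \|_{L_1}$. By Lemmas~\ref{lem:rec}(i) and~\ref{lem:tau}, the function $\tau$ has no zeros, and $|\tau'/\tau| \le Q + C$ on $[0,\pi]$. Take $r := \frac{1}{4 \mu (1+Q)}$, so that $\operatorname{meas} E_r \le \frac{1}{2(1+Q)}$. Then, for each $x \in [0,\pi]$, there is $y \in [0,\pi] \setminus E_r$ with $|x - y| \le \frac{1}{1+Q}$. Hence
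$$
|\tau(x)| \ge e^{-(Q+C)/(1+Q)} |\tau(y)| \ge c\, (1+Q)^{-\nu}.
$$
The bound for $K(S)$ now follows from \eqref{atau} and Lemma~\ref{lem:equiv}.

A Lipschitz mapping is bounded on a bounded set, so Lipschitz continuity forces $K(S)$ to be bounded. The converse is Theorem~\ref{thm:sharp}(i).
\end{proof}

\section{Sharpness} \label{sec:sharp}

Both examples of this section keep the model eigenvalues and decrease a few weight numbers. For $n \ge 1$ and $\eps \in (0,1)$, define $S_\eps$ by
$$
\rho_k = \tilde \rho_k \;\; (k \ge 1), \qquad \al_k = \eps \tilde \al_k \;\; (k \le n), \qquad \al_k = \tilde \al_k \;\; (k > n).
$$
The Gelfand-Levitan theorem (see \cite{FY01}) states that a sequence of $\mathcal S$ with distinct real $\rho_k^2$ and positive $\al_k$ is the spectral data of a self-adjoint problem. So $S_\eps$ corresponds to some real triple $(q_\eps, h_\eps, H_\eps)$ with $\om = 0$.

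\begin{example} \label{ex:one}
Let $n = 1$. Then $S_\eps \in B_{1/\pi}$ and $d(S_\eps, S_{2\eps}) = \eps/\pi$. The function $f$ is the constant $-1/\beta_\eps$, where $\beta_\eps := \pi/(1-\eps)$. Therefore
$$
(I + \cF_x)^{-1} u = u + \frac{1}{\beta_\eps - x} \int_0^x u(t)\,dt, \qquad a(x) = \frac{1}{\beta_\eps - x}.
$$
By Lemma~\ref{lem:rec}(i),
$$
q_\eps(x) = \frac{2}{(\beta_\eps - x)^2}, \qquad H_\eps = -\frac{1-\eps}{\pi \eps}.
$$
Since $\beta_\eps - \pi \ge \pi \eps$, Lemma~\ref{lem:equiv} gives $K(S_\eps) \le C_0/\eps$ with an absolute constant $C_0$.

Let $\eps \le 1/4$ and $x \in [\pi - \eps, \pi]$. Then $0 < \beta_\eps - x \le 6\eps$ and $\beta_{2\eps} - \beta_\eps \ge 3\eps$. Hence $q_\eps(x) - q_{2\eps}(x) \ge \frac59 q_\eps(x) \ge c\, \eps^{-2}$. Consequently,
$$
\frac{\| q_\eps - q_{2\eps} \|_{L_p}}{d(S_\eps, S_{2\eps})} \ge c\, \eps^{-3 + 1/p}, \qquad \frac{|H_\eps - H_{2\eps}|}{d(S_\eps, S_{2\eps})} = \frac{1}{2\eps^2}.
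$$
For $K \ge K_0 := 4C_0$, the choice $\eps = C_0/K$, $p = 2$ proves Theorem~\ref{thm:sharp}(ii). The two functions $f$ differ by the constant $\eps/\pi$, so the exponent in Theorem~\ref{thm:Lp} is also sharp for every $p$.
\end{example}

\begin{example} \label{ex:two}
Let us show that, for $\Omega \ge n^{3/2}$, the estimate \eqref{free2} fails for every $\ga \ge \frac{1}{4n-1}$. We have $S_\eps \in B_\Omega^*$, and $d(S_\eps, S_{2\eps})$ is a constant multiple of $\eps$. Put
$$
\mathbf e(t) := \bigl[ \sqrt{\tilde \al_k} \cos \tilde \rho_k t \bigr]_{k=1}^n, \qquad \Gamma(x) := \int_x^\pi \mathbf e(t) \mathbf e^T(t)\,dt.
$$
Then $\Gamma(0) = I$, and $\Gamma(x)$ is positive definite for $x < \pi$. The computation of Lemma~\ref{lem:tau} with $f_0 = 0$ gives
$$
q_\eps = -2 \bigl( \log \det (\eps I + (1-\eps) \Gamma) \bigr)''.
$$
Therefore $(q_{2\eps} - q_\eps)/\eps \to -2 (\tr \Gamma^{-1})''$ pointwise on $[0,\pi)$ as $\eps \to 0$.

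The components of $\mathbf e$ are even with respect to $t = \pi$. So there is a real unit vector $\xi$ with $\xi^T \mathbf e(t) = O((\pi - t)^{2n-2})$. Then $\xi^T \Gamma(x) \xi = O((\pi - x)^{4n-3})$. Thus the meromorphic function $\tr \Gamma^{-1}$ has a pole of order at least $4n-3$ at $\pi$, and its second derivative has a pole of order at least $4n-1$. This derivative does not belong to $L_\ga(0,\pi)$. By Fatou's lemma, \eqref{free2} cannot hold.
\end{example}

\section{Multiple eigenvalues} \label{sec:mult}

Sections~\ref{sec:det} and~\ref{sec:solv}, as well as Lemma~\ref{lem:point} and Theorem~\ref{thm:Lp}, involve only the function $f$. So the extension to multiple eigenvalues requires changes only in Section~\ref{sec:GL}. We adopt the setting of \cite[Section~9]{Bond24}.

Let $\Phi(x,\rho)$ be the solution of \eqref{eqv} with $\Phi'(0) - h \Phi(0) = 1$ and $\Phi'(\pi) + H \Phi(\pi) = 0$. The Weyl function is $M(\rho^2) := \Phi(0,\rho)$. Denote by $\tilde M$ the Weyl function of $L(0,0,0)$, and put $\hat M := M - \tilde M$.

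Fix $N \ge 1$ and the circle $\Gamma_N := \{ |\rho| = N - \frac12 \}$. Consider problems $L$ such that $|\rho_n| \le N - \frac34$ for $n \le N$, while the remaining eigenvalues are simple and satisfy $|\rho_n| \ge N - \frac14$. The first $N$ eigenvalues may have arbitrary multiplicities. The distance between two data sets is
\begin{align*}
d_N(S^{(1)}, S^{(2)}) := {} & \max_{\rho \in \Gamma_N} |M^{(1)}(\rho^2) - M^{(2)}(\rho^2)| \\
& + \Bigl( |\om^{(1)} - \om^{(2)}|^2 + \sum_{n > N} \bigl( |\varkappa_n^{(1)} - \varkappa_n^{(2)}|^2 + |s_n^{(1)} - s_n^{(2)}|^2 \bigr) \Bigr)^{1/2}.
\end{align*}

The main equation of \cite{Bond24} is now posed in the space $\mathfrak B$ of pairs $(g,b)$, where $g \in C(\Gamma_N)$ and $b = [b_{ni}]_{n > N,\, i = 0,1}$ is bounded. Its operator is $\tilde R(x) = \mathcal A_x \mathcal B$, where
\begin{align*}
\mathcal A_x u & := \Bigl( \langle \cos(\rho\,\cdot), u \rangle_x \big|_{\rho \in \Gamma_N}, \; [\langle \tilde \psi_{ni}, u \rangle_x]_{n > N,\, i = 0,1} \Bigr), \\
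(\mathcal B (g,b))(t) & := \frac{1}{2\pi i} \oint_{\Gamma_N} \theta \hat M(\theta^2) g(\theta) \cos \theta t \, d\theta + \sum_{k > N} \sum_{j = 0}^1 b_{kj} \chi_{kj}(t).
\end{align*}
Define $K(S)$ through the operator norm in $\mathfrak B$. The following theorem strengthens \cite[Theorem~9.2]{Bond24}.

\begin{thm} \label{thm:mult}
Theorems~\ref{thm:sharp}{\rm (i)}, \ref{thm:free}, and~\ref{thm:nec} hold for the above problems with $d_N(S, \tilde S) \le \Omega$, if $d$ is replaced by $d_N$. The constants and the numbers $\mu$, $\nu$, $\ga$ then depend only on $N$ and $\Omega$.
\end{thm}

\begin{proof}
Replace \eqref{deff} by
$$
f_S(t) := \frac{1}{2\pi i} \oint_{\Gamma_N} \theta \hat M(\theta^2) \cos \theta t \, d\theta + \sum_{n > N} (\al_n \cos \rho_n t - \tilde \al_n \cos \tilde \rho_n t).
$$
The integral is linear in $\hat M$, and its $W_2^1$-norm is at most $C(N) \max_{\Gamma_N} |\hat M(\theta^2)|$. The series is estimated as before. So Lemma~\ref{lem:f} holds with $d_N$.

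The operators $\mathcal A_x$ and $\mathcal B$ are bounded by $C(N,\Omega)$, and $\mathcal B \mathcal A_x = \cF_x$. So Lemma~\ref{lem:equiv} holds too.

The kernel of the resolvent $(\la - L)^{-1}$ differs from $M(\la) \vv(x,\sqrt\la) \vv(t,\sqrt\la)$ by an entire function of $\la$. Hence the Riesz projection for an eigenvalue $\la_n$ has the kernel
$$
\Res_{\la = \la_n} M(\la) \vv(x,\sqrt\la) \vv(t,\sqrt\la).
$$
Accordingly, the terms with $n \le N$ in \eqref{pars} are replaced by
$$
\frac{1}{2\pi i} \oint_{\Gamma_N} \theta M(\theta^2) \langle u_1, \vv(\cdot,\theta) \rangle_\pi \langle u_2, \vv(\cdot,\theta) \rangle_\pi \, d\theta.
$$
The proof of Lemma~\ref{lem:rec}(i) then goes through unchanged. The proofs in Section~\ref{sec:stab} use the spectral data only through these three lemmas, which yields the claim.
\end{proof}

\end{document}
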